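\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bD}{\mathbf D}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathbf R\Gamma}
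\newcommand{\uRG}{\underline{\mathbf R\Gamma}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uA}{\underline A}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Acrys}{A_{\mathrm{crys}}}
\newcommand{\isomto}{\overset{\cong}{\longrightarrow}}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\dlog}{\mathrm d\!\log}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tot}{Tot}

\title{Local Tate duality for $F$-gauges over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $d$-dimensional local field of characteristic $p>0$.
We prove that the mod $p^n$ syntomic cohomology groups of a lisse $F$-gauge over $K$ are Hausdorff, and that cup product is a Pontryagin duality in each degree.
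When $d=1$ we determine which $F$-gauges satisfy Lazda's derived form of duality: all quasi-nilpotent ones do, with no finiteness assumption.
We also identify lisse $F$-gauges with perfect complexes on the syntomification of $K$, so that duality holds for prismatic $F$-gauges.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be a local field of characteristic $p>0$, and $G$ a finite commutative group scheme over $k$ with Cartier dual $G^D$. If the order of $G$ is prime to $p$, then by a theorem of Tate the cup product
\[ \rH^i(k,G)\times \rH^{2-i}(k,G^D)\to \Q/\Z \]
is a perfect pairing of finite groups. If the order is a power of $p$, the groups are usually infinite, and Shatz \cite{Sha64} proved that they are locally compact and Pontryagin dual. Kato's duality on the relatively perfect site \cite{Kat86}, combined with work of Suzuki \cite{Suz22}, extends this to relatively perfect unipotent groups over $k$. Galet \cite{Gal25} gives an account of these results, and applies them to higher local fields of characteristic zero.

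The natural coefficients for $p$-adic cohomology in all weights are $F$-gauges. Working with the $\cD$-module version of these objects due to Dodd \cite{Dod22}, Lazda \cite[Theorem 8.1]{Laz26} recently showed that
\begin{equation}\label{eqn: lazda}
\RG_\Syn(k,M^\vee(1)[2])\longrightarrow \RHom_{\Z_p}(\RG_\Syn(k,M),\Z_p)
\end{equation}
is an equivalence of complexes of condensed $\Z_p$-modules whenever $M$ is a lisse $F$-gauge. This is a statement about complexes: duality for the individual cohomology groups is discussed in \cite{Laz26} only for finite group schemes. It is also confined to dimension one, to lisse coefficients, and to the $\cD$-module theory, whose comparison with the prismatic $F$-gauges of \cite{Bha22,Dri20} is left open. In this article we address each of these four points.

Our main result concerns a $d$-dimensional local field $K=\F\lser{t_1}\cdots\lser{t_d}$, where $\F$ is a finite field of characteristic $p$.

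\begin{theoremu}[\ref{theo: main}]
Let $M$ be a lisse $F$-gauge over $K$. For all $i\in\Z$ and $n\geq 1$, the group $\rH^i_\Syn(K,M/p^n)$ has a natural Hausdorff topology, which is locally compact if $d=1$. The pairing
\[ \rH^i_\Syn(K,M/p^n)\times \rH^{d+1-i}_\Syn(K,M^\vee(d)/p^n)\to \Z/p^n \]
identifies each of these topological groups with the Pontryagin dual of the other. It is also a perfect pairing of the associated condensed groups.
\end{theoremu}

Torsion coefficients are included, since $M/p^n\simeq M\oplus M[1]$ when $p^n$ kills $M$. For trivial $M$ and $i=1$, this is the Artin--Schreier--Witt pairing of higher local class field theory \cite{Par84,Kat00}. Finite coefficients are needed: for $d=2$ the integral groups $\rH^i_\Syn(K,M)$ can fail to be $p$-adically separated (Example \ref{exa: integral}).

The proof of \eqref{eqn: lazda} reduces to the self-duality of $k$ under the derived Hom functor. This route is not available for $d\geq 2$. The condensed group $K$ then has $\prod_\N\bigoplus_\N\F_p$ as a direct summand, and the Ext groups of such objects are sensitive to set theory, as observed by Clausen and Scholze (see \cite{BLH24}). We make no claim about derived duals in this range. Instead we prove a closed range theorem and a Hahn--Banach theorem for all operators on $K$, or on its lift modulo $p^n$, built from scalars, Frobenius and the Cartier operator. The argument is an induction on $d$, and its one external input is a theorem of Gabber, Gille and Moret-Bailly on torsors over valued fields \cite{GGM14}.

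For $d=1$ the derived statement turns out to need no finiteness condition. Write $(\,\cdot\,)^*=\RHom_{\Z_p}(\,\cdot\,,\Z_p)$, and let $\phi^\flat$ be the Frobenius map from de Rham cohomology of level $-1$ to that of level $0$.

\begin{theoremu}[\ref{theo: all}]
Let $M$ be an arbitrary condensed $F$-gauge over $k$. Then \eqref{eqn: lazda} is an equivalence if and only if $(\phi^\flat)^*$ is. This holds for every quasi-nilpotent $M$, but not for every $M$.
\end{theoremu}

Our last result is the comparison which, for $d=1$, is predicted in the introduction of \cite{Laz26}.

\begin{theoremu}[\ref{theo: comp}]
Lisse $F$-gauges over $K$ are equivalent, as a symmetric monoidal $\infty$-category, to perfect complexes on the syntomification $K^\Syn$.
\end{theoremu}

Theorem \ref{theo: main} is therefore a duality for the coherent cohomology of $K^\Syn$. Combined with Kipp's relative Poincar\'e duality \cite{Kip26}, it gives Pontryagin duality for perfect $F$-gauges on any smooth and proper $K$-scheme (Corollary \ref{cor: variety}).

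\subsection*{Overview}

In \S\ref{sec: gauge} we extend the definitions of \cite{Laz26} to $d$ variables. In \S\ref{sec: PD} we prove the results on operators; this section does not involve gauges. In \S\ref{sec: core} we express syntomic cohomology in terms of such operators and deduce the main theorem. In \S\ref{sec: all} we treat arbitrary coefficients in dimension one, and in \S\ref{sec: comp} we make the comparison with $K^\Syn$.

\subsection*{Notations and conventions}

\begin{itemize}
\item We write $W=W(\F)$, and $t^\alpha=t_1^{\alpha_1}\cdots t_d^{\alpha_d}$ for $\alpha\in\Z^d$.
\item Derived categories are $\infty$-categories of derived $p$-complete complexes, indexed cohomologically. Graded objects are completed degree by degree. Tensor products of complexes, and reductions modulo $p^n$, are derived.
\item Condensed means light condensed \cite{CS23}, and $S$ denotes a light profinite set.
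\item Pontryagin duals carry the compact-open topology.
\end{itemize}

\section{The category of gauges}\label{sec: gauge}

This section contains the definitions and the elementary facts that we need about $F$-gauges. For $d=1$ they are the level $0$ constructions of \cite{Laz26}. We begin with abstract modules, and add condensed structures in \S\ref{sec: core}.

\subsection{The Cohen ring}

The ring $C=\varprojlim_n (W/p^n)\lser{t_1}\cdots\lser{t_d}$ is a Cohen ring for $K$. For $x=\sum a_\alpha t^\alpha\in C$ we put
\begin{align*}
\sigma(x)&=\sum\sigma(a_\alpha)t^{p\alpha}, & \psi(x)&=\sum\sigma^{-1}(a_{p\alpha})t^\alpha,\\
\delta_i(x)&=\sum\alpha_ia_\alpha t^\alpha, & \tau(x)&=\Tr_{W/\Z_p}(a_0),
\end{align*}
where $\sigma$ acts on $W$ as the Witt vector Frobenius. Then
\begin{equation}\label{eqn: rel}
\psi(x\sigma(y))=\psi(x)y,\qquad \delta_i\sigma=p\sigma\delta_i,\qquad \tau\sigma=\tau\psi=\tau,\qquad \tau\delta_i=0,
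\end{equation}
and for every $N\geq 0$ we have
\begin{equation}\label{eqn: basis}
x=\sum_{\alpha\in[0,p^N)^d}t^\alpha\sigma^N\psi^N(t^{-\alpha}x).
\end{equation}

\subsection{\texorpdfstring{$F$}{F}-gauges}

Let $C^\star=C[f,v]/(fv-p)$, with $\deg f=1$ and $\deg v=-1$. Let $\cD^\star$ be the graded ring obtained by adjoining elements $\nabla_1,\ldots,\nabla_d$ of degree $1$, which commute with each other and with $f,v$, and satisfy $[\nabla_i,c]=f\delta_i(c)$ for $c\in C$. We write
\[ \partial_i=t_i^{-1}\nabla_i,\qquad \cD^{(0)}=\cD^\star/(f-1),\qquad \cD^{(-1)}=\cD^\star/(v-1). \]
If $N$ is a $\cD^{(-1)}$-module, then $\sigma^*N=C\otimes_{\sigma,C}N$ is a $\cD^{(0)}$-module via
\begin{equation}\label{eqn: pullback}
\nabla_i(c\otimes x)=\delta_i(c)\otimes x+c\otimes\nabla_ix.
\end{equation}

\begin{definition}
A gauge is a $p$-complete complex $M$ of graded left $\cD^\star$-modules. We denote by $M^{+\infty}$ and $M^{-\infty}$ the $p$-completions of $M/(f-1)$ and $M/(v-1)$. An $F$-gauge is a gauge together with an equivalence $\phi\colon\sigma^*M^{-\infty}\isomto M^{+\infty}$ in $\bD(\cD^{(0)})$. It is lisse if it is perfect over $C^\star$.
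\end{definition}

The completed tensor product over $C^\star$, with the Leibniz rule, makes $F$-gauges into a symmetric monoidal category with unit $C^\star$. Tate twists are given by $M(j)^q=M^{q-j}$. A lisse $F$-gauge $M$ is dualisable, its dual $M^\vee$ is lisse, and the complexes $M^q$ and $M^{\pm\infty}$ are perfect over $C$.

\begin{lemma}\label{lemma: nilp}
Let $M$ be a lisse $F$-gauge. Then each $\nabla_i$ is nilpotent on $\rH^*(M^{-\infty}/p)$, and each $\partial_i$ is locally nilpotent on $\rH^*(M/p)$.
\end{lemma}

\begin{proof}
Let $N=\rH^j(M/p)$, a finitely generated graded $C^\star/p$-module. For $q\gg0$ we have $N^{\pm q}\cong N^{\pm\infty}$, and $v$ is zero on $N^q$. As in \cite[\S1.3]{Laz26}, it follows that $(v\nabla_i)^r=v^r\nabla_i^r$ kills any given graded piece once $r$ is large. This proves the first claim.

On $N^{+\infty}\cong\sigma^*N^{-\infty}$, formula \eqref{eqn: pullback} gives
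\[ t_i^p\partial_i^p=\nabla_i^p-\nabla_i=1\otimes(\nabla_i^p-\nabla_i), \]
so $\partial_i$ is nilpotent there. The second claim follows because $\partial_i$ raises degrees.
\end{proof}

\subsection{Cohomology and the trace map}\label{sec: trace}

Let $\Omega^q$ be the $q$th exterior power of $\bigoplus_i\Z\,\dlog t_i$. The Koszul complex on the $\nabla_i$ is a free resolution of $C^\star$ over $\cD^\star$. Hence the Nygaard cohomology of a gauge, that is, the complex of maps from $C^\star$, is
\[ \RG_\cN(K,M)=\left[M^0\to\Omega^1\otimes M^1\to\cdots\to\Omega^d\otimes M^d\right]. \]
We write $\RG_\dR(K,M)$ and $\RG_{\dR,(-1)}(K,M)$ for the corresponding Koszul complexes of $M^{+\infty}$ and $M^{-\infty}$. In all three cases, cup products are given by the exterior product.

If $M$ is an $F$-gauge, then $x\mapsto\phi(1\otimes x)$ induces a map
\[ \phi^\flat\colon\RG_{\dR,(-1)}(K,M)\to\RG_\dR(K,M). \]
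Syntomic cohomology is the complex of maps $C^\star\to M$ of $F$-gauges, so there is a fibre sequence
\begin{equation}\label{eqn: syn}
\RG_\Syn(K,M)\longrightarrow\RG_\cN(K,M)\xrightarrow{f^\infty-\phi^\flat v^\infty}\RG_\dR(K,M),
\end{equation}
where $f^\infty$ and $v^\infty$ are induced by the maps $M\to M^{\pm\infty}$.

\begin{lemma}\label{lemma: cartier}
If each $\nabla_i$ is locally nilpotent on $\rH^*(M^{-\infty}/p)$, then $\phi^\flat$ is an equivalence.
\end{lemma}

\begin{proof}
We have $\sigma^*M^{-\infty}=\bigoplus_{\alpha\in[0,p)^d}t^\alpha\otimes M^{-\infty}$, and $\nabla_i$ acts on the summand indexed by $\alpha$ as $\alpha_i+\nabla_i$. If $\alpha_i\neq0$, this is an equivalence modulo $p$, and hence an equivalence. So only $\alpha=0$ contributes to the Koszul complex.
\end{proof}

For $M=C^\star(d)$, the complex given by \eqref{eqn: syn} ends with a copy of $C$ in degree $d+1$. The differentials into this term are, up to sign, the $\delta_i$ and $1-\sigma$. By \eqref{eqn: rel}, the functional $\tau$ defines a trace map
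\[ \Tr\colon\RG_\Syn(K,C^\star(d))[d+1]\to\Z_p. \]

We shall also use the exact sequence of $F$-gauges
\begin{equation}\label{eqn: matlis}
0\to C^\star\to J\to E\to0,\qquad J=C[f^{\pm1}]\oplus C[v^{\pm1}],
\end{equation}
introduced in \cite[\S3]{Laz26}. Here $J^{\pm\infty}=C$ and $E^{\pm\infty}=0$. The map $(a,b)\mapsto a-b$ identifies $E^0$ with $C$, and multiplication $E^{-q}\times C^{\star,q}\to E^0$ is a perfect pairing of free $C$-modules of rank one. Thus, for every gauge $M$,
\begin{equation}\label{eqn: E}
\RHom_{C^\star}(M,E)^{-q}=\RHom_C(M^q,C).
\end{equation}
The boundary maps of \eqref{eqn: syn} and \eqref{eqn: matlis}, followed by $\Tr$, give maps
\begin{equation}\label{eqn: traces}
\RG_\dR(K,C^\star)[d]\to\Z_p,\qquad \RG_\cN(K,E(d))[d]=\RG_\Syn(K,E(d))[d]\to\Z_p.
\end{equation}
Both restrict to $\pm\tau$ on the last term $C$ of the Koszul complex. For the first this is the definition. For the second, lift $a\in E^0$ to $(a,0)\in J^0$, and note that $f^\infty-\phi^\flat v^\infty$ sends this lift to $a$.

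\section{Pontryagin duality for Frobenius operators}\label{sec: PD}

Fix $n\geq1$, and put $\Lambda=\Z/p^n$ and $A=C/p^n$. In this section we allow $d=0$. The formula
\[ \uA(S)=\Cont(S,W/p^n)\lser{t_1}\cdots\lser{t_d} \]
defines a condensed ring with $\uA(*)=A$, whose sections are determined by their values at the points of $S$. The maps $\sigma$, $\psi$ and $\tau$ extend to $\uA$. We equip $\uA^a$ with the non-degenerate pairing $\langle x,y\rangle=\tau(\sum_jx_jy_j)$.

\begin{definition}
Let $\cE\subset\mathrm{End}(A)$ be the ring generated by $\sigma$, $\psi$ and the multiplications by elements of $A$. An operator is a map $A^a\to A^b$ given by a matrix over $\cE$.
\end{definition}

Operators act on sections over every $S$. By \eqref{eqn: rel}, the maps $\sigma$ and $\psi$ are adjoint, as in Herr's treatment of $p$-adic fields \cite{Her01}. So every operator $T$ has an adjoint $T^\dagger$, which is again an operator. The aim of this section is the following result, together with its topological form.

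\begin{theorem}\label{theo: operators}
Let $A^a\xrightarrow{U}A^b\xrightarrow{T}A^c$ be operators with $TU=0$, and form the condensed groups $\underline H=\ker T/\im U$ and $\underline H'=\ker U^\dagger/\im T^\dagger$. Then the pairing induces an isomorphism
\[ \underline H'\isomto\uHom(\underline H,\Lambda). \]
Moreover, $\underline H'(S)$ is the cohomology of $\uA(S)^c\to\uA(S)^b\to\uA(S)^a$ for every $S$.
\end{theorem}

\subsection{Openness in the last variable}

Suppose $d\geq1$. Write $t=t_d$ and $A=B\lser t$, so that $B$ is the analogue of $A$ in $d-1$ variables. Put $L_m=t^mB\pow t$. We use the same symbol for $L_m^a\subset A^a$, and for its condensed version. The annihilator of $L_m$ is $L_{1-m}$, so the pairing makes $L_{1-l}/L_{1-m}$ dual to $L_m/L_l$ for $l\geq m$.

Every operator $T$ has the following three properties. It carries each $L_m$ into some $L_r$. Each $L_r$ contains some $T(L_m)$. Finally, any map $L_m/L_l\to L_{m'}/L_{l'}$ induced by $T$ is an operator over $B$. These hold for the generators of $\cE$, and together they are preserved by sums and composition.

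We use the following case of the main theorem of \cite{GGM14}. \emph{If $K$ is a complete discretely valued field and $X\to Y$ is a torsor over a $K$-variety under an algebraic $K$-group $G$, not necessarily smooth, then $X(K)$ is a principal $G(K)$-bundle over its image in $Y(K)$.} A homomorphism of algebraic groups is a torsor under its kernel followed by a closed immersion. On $K$-points it is therefore open onto its image.

\begin{lemma}\label{lemma: open}
Let $T\colon A^a\to A^b$ be an operator. For every $m$ there exists $r$ such that $T(A^a)\cap L_r\subset T(L_m)$.
\end{lemma}

\begin{proof}
Let $\cO\subset K$ be the ring of integers for the $t$-adic valuation. The Frobenius lift $\sigma$ determines a ring homomorphism $\iota\colon A\to W_n(K)$, with $\iota\sigma=F\iota$ and $\iota(t)=[t]$. In the other direction, the last ghost component gives a ring homomorphism
\[ \rho\colon W_n(K)\to A,\qquad (x_0,\ldots,x_{n-1})\mapsto\sum_jp^j\tilde x_j^{\,p^{n-1-j}}, \]
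where $\tilde x_j$ is any lift of $x_j$. We have $\rho\iota=\sigma^{n-1}$, so $\iota$ is injective. We also have $\iota\rho=F^{n-1}$, because $\iota(\tilde x)^{p^s}\equiv[x]^{p^s}$ modulo the image of $V^{s+1}$. Both maps are continuous for the $t$-adic topologies, since
\[ \iota(L_m)\subset[t]^mW_n(\cO),\qquad \rho([t]^mW_n(\cO))\subset L_{mp^{n-1}}. \]

For $c\in A$ we have $\sigma c=\sigma(c)\sigma$ and $\psi c\sigma=\psi(c)$ in $\cE$. Hence there is an $N$ such that each $Tt^\alpha\sigma^N$ is a finite sum $\sum_jc_{\alpha,j}\sigma^j$, with $c_{\alpha,j}$ a matrix over $A$. Let $\alpha$ run through $[0,p^{N+n-1})^d$, and define
\[ \pi\colon\prod_\alpha W_n(K)^a\to A^a,\qquad \pi(w)=\sum_\alpha t^\alpha\sigma^N\rho(w_\alpha). \]
This map is continuous, and it is surjective by \eqref{eqn: basis}. The composite
\[ \iota T\pi(w)=\sum_{\alpha,j}\iota(c_{\alpha,j})F^{j+n-1}(w_\alpha) \]
comes from a homomorphism of algebraic groups over $K$, so it is open onto its image. As $\pi^{-1}(L_m)$ is a neighbourhood of zero, it follows that $\iota T(L_m)$ contains $\iota T(A^a)\cap\iota(L_r)$ for large $r$. We conclude by injectivity of $\iota$.
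\end{proof}

\subsection{The closed range theorem}

\begin{proposition}\label{prop: range}
Let $T\colon A^a\to A^b$ be an operator, and let $y\in\uA(S)^b$ satisfy $\langle y,z\rangle=0$ for all $z\in A^b$ with $T^\dagger z=0$. Then $y=Tx$ for some $x\in\uA(S)^a$.

If $d\geq1$, then for every $m$ there is an $r$, depending only on $T$ and $m$, such that we can take $x\in L_m(S)$ whenever $y\in L_r(S)$.
\end{proposition}

\begin{proof}
If $d=0$, then $y$ is locally constant, and the claim is duality for finite abelian groups. Suppose that $d\geq1$ and that the result holds over $B$. Call a pair of integers $(m,r)$ admissible if
\[ T^\dagger(A^b)\cap L_{1-m}\subset T^\dagger(L_{1-r}). \]
This condition is preserved on increasing $r$. By Lemma \ref{lemma: open} for $T^\dagger$, every $r$ belongs to an admissible pair.

We first claim that if $(m,r)$ is admissible, and $y\in L_r(S)$ satisfies the hypothesis, then
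\begin{equation}\label{eqn: approx}
y\in T(L_m(S))+L_l(S)\qquad\text{for all }l\geq r.
\end{equation}
Choose $r'\leq r$ and $l'\geq m$ so that $T$ induces a map $\overline T\colon L_m/L_{l'}\to L_{r'}/L_l$. This is an operator over $B$. An element of the kernel of its adjoint is represented by some $z\in L_{1-l}$ with $T^\dagger z\in L_{1-m}$. By admissibility, $z$ is the sum of an element of $L_{1-r}$ and an element of $\ker T^\dagger$. Both are orthogonal to $y$. The induction hypothesis for $\overline T$ now gives \eqref{eqn: approx}.

Next we show that every $m$ belongs to an admissible pair. Given $r$, choose $m$ with $(m,r)$ admissible. By Lemma \ref{lemma: open}, there is an $l\geq r$ with $T(A^a)\cap L_l\subset T(L_m)$. Elements of $T(A^a)$ are orthogonal to $\ker T^\dagger$, so \eqref{eqn: approx} with $S=*$ yields
\[ T(A^a)\cap L_r\subset T(L_m). \]
Thus for every operator and every $r$, such an inclusion holds for some $m$. Applied to $T^\dagger$, this is what we wanted.

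Now let $y\in L_{r_0}(S)$ satisfy the hypothesis, and let $(m_0,r_0)$ be admissible. By the last paragraph we can choose admissible pairs $(m_j,r_j)$ for $j\geq1$, with both sequences strictly increasing. Repeated use of \eqref{eqn: approx} gives $x_j\in L_{m_j}(S)$ such that
\[ y-T(x_0+\cdots+x_j)\in L_{r_{j+1}}(S). \]
The series $x=\sum_jx_j$ converges $t$-adically in $L_{m_0}(S)$, and $Tx=y$. Since either $r_0$ or $m_0$ may be prescribed, this proves both assertions.
\end{proof}

\subsection{Extension of characters}

Call a condensed subgroup of $\uA^c$ definable if it has the form $U(\ker T)$, for operators $T\colon A^a\to A^b$ and $U\colon A^a\to A^c$. A sum of two definable subgroups is definable. Let $V$ be the discrete group $\Cont(S,\Lambda)$, so that $\uHom(X,\Lambda)(S)=\mathrm{Hom}(X,V)$ for any condensed group $X$. Note that a morphism $X\to V$ is determined by its effect on $X(*)$.

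\begin{proposition}\label{prop: extend}
Let $X\subset\uA^c$ be definable. Every morphism $\chi\colon X\to V$ has the form $\langle\,\cdot\,,y\rangle$ for some $y\in\uA(S)^c$.
\end{proposition}

\begin{proof}
If $d=0$, this holds because $V$ is a free, and hence injective, $\Lambda$-module. Suppose that $d\geq1$ and that the result holds over $B$.

We first treat a kernel $Z=\ker T$. Put $Z_m=Z\cap L_m$. Then $\chi$ vanishes on some $Z_l$. Otherwise there are points $z_j\in Z_j(*)$ with $\chi(z_j)\neq0$ for all $j\geq0$. Together with $z_\infty=0$ these form a section of $Z$ over $\N\cup\{\infty\}$, whose image under $\chi$ is not locally constant.

Fix such an $l$, and for $m\leq l$ let $\overline Z_m$ be the image of $Z_m$ in $L_m/L_l$. By Proposition \ref{prop: range}, there is an $r$ such that every section of the form $Tx$ which lies in $L_r$ is the image of a section of $L_l$. So $\overline Z_m$ is also the image of $L_m\cap T^{-1}(L_r)$. Equivalently, it is the image of the kernel of $T\colon L_m/L_{l'}\to L_{r'}/L_r$, for $l'\gg0$ and $r'\ll0$. Hence $\overline Z_m$ is definable over $B$.

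We now construct compatible sections $y_m\in(L_{1-l}/L_{1-m})(S)$ which represent $\chi$ on $\overline Z_m$, by descending induction from $y_l=0$. The subgroups $\overline Z_m$ and $L_{m+1}/L_l$ of $L_m/L_l$ intersect in $\overline Z_{m+1}$. Therefore $\chi$ and $\langle\,\cdot\,,y_{m+1}\rangle$ glue to a morphism on their sum. This sum is definable over $B$, so the morphism is represented by some $y_m$, which necessarily lifts $y_{m+1}$. The limit $y\in L_{1-l}(S)$ of the $y_m$ represents $\chi$ on $Z=\bigcup_mZ_m$.

Finally, let $X=U(\ker T)$. We have shown that $\chi U=\langle\,\cdot\,,y\rangle$ on $\ker T$ for some $y$, and this $y$ is orthogonal to $\ker T\cap\ker U$. By Proposition \ref{prop: range} for the operator $(T^\dagger,U^\dagger)$, we can write $y=T^\dagger w+U^\dagger y'$. Then $y'$ represents $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: operators}]
A section of $\uHom(\underline H,\Lambda)$ over $S$ is a morphism $\ker T\to V$ which kills $\im U$. By Proposition \ref{prop: extend} it is given by some $y\in\uA(S)^b$, and killing $\im U$ means that $U^\dagger y=0$. By Proposition \ref{prop: range}, the morphism is zero exactly when $y\in T^\dagger(\uA(S)^c)$. Thus the cohomology presheaf of the adjoint complex is isomorphic to the sheaf $\uHom(\underline H,\Lambda)$, which gives both claims.
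\end{proof}

\subsection{Topologies}

Let $\Sigma$ run through the subsets of $\Z^d$ which are well ordered for the lexicographic order with the last coordinate dominant. These are the possible supports of iterated Laurent series. Thus $\uA(S)=\bigcup_\Sigma\Cont(S,A_\Sigma)$, where $A_\Sigma$ is the profinite group $\prod_{\alpha\in\Sigma}(W/p^n)t^\alpha$. The annihilators $A_\Sigma^\perp$ form a basis of neighbourhoods of zero for the usual higher topology on $A$. The inclusions $A_\Sigma\to A$ are continuous, and $A/A_\Sigma^\perp$ is the Pontryagin dual of $A_\Sigma$. We use the same notation inside $A^b$.

\begin{proposition}\label{prop: top}
In the situation of Theorem \ref{theo: operators}, topologise $H=\underline H(*)$ and $H'=\underline H'(*)$ as subquotients of $A^b$.
\begin{enumerate}
\item The groups $H$ and $H'$ are Hausdorff, and each is the Pontryagin dual of the other. They are locally compact if $d=1$.
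\item We have $\underline H(S)=\Cont(S,H)$ for all $S$.
\item The topology on $H$ is determined by its group of continuous characters. In particular, it is determined by $\underline H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z=\ker T$ and $Z'=\ker U^\dagger=(\im U)^\perp$, and let $\Gamma_\Sigma\subset H'$ be the image of the compact group $Z'\cap A_\Sigma$. Duality between $A_\Sigma$ and $A/A_\Sigma^\perp$ gives $(Z'\cap A_\Sigma)^\perp=\im U+A_\Sigma^\perp$. So the image of $Z\cap A_\Sigma^\perp$ in $H$ is $\Gamma_\Sigma^\perp$, and these subgroups form a basis of neighbourhoods of zero. The pairing between $H$ and $H'$ is non-degenerate by Theorem \ref{theo: operators}. Hence $H$ is Hausdorff, $H/\Gamma_\Sigma^\perp$ is dual to $\Gamma_\Sigma$, and the group of continuous characters of $H$ is $\bigcup_\Sigma\Gamma_\Sigma=H'$.

By the weak topology on $H'$ we mean that of pointwise convergence on $H$. A weakly continuous map $g\colon S\to H'$ gives a homomorphism from $Z$ to the countable group $V$. On each $Z\cap A_\Sigma$, its kernel is closed and of countable index, hence open by Baire's theorem. So it defines a morphism $\underline H\to V$. By Theorem \ref{theo: operators}, $g$ lifts to a continuous map $S\to Z'\cap A_\Sigma$ for some $\Sigma$. This proves (2) for $H'$, and by symmetry for $H$.

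The maps $\prod_{j\geq m}Bt^j\to A$ are continuous and jointly surjective. By induction on $d$, the space $A$ is therefore a continuous image of a separable metric space, and so $Z$ has a countable dense subset. Consequently a weakly compact subset of $H'$ embeds in $\Lambda^\N$, and is a light profinite set. By the previous paragraph it lies in some $\Gamma_\Sigma$. Thus the topology on $H$ is that of uniform convergence on the compact subsets of $H'$, and also that of uniform convergence on the weakly compact subsets. This proves (3) and, by symmetry, the duality in (1). If $d=1$ then $A$ is locally compact, and $Z$ and $\im U$ are closed.
\end{proof}

\section{Local Tate duality}\label{sec: core}

We keep the notation $A$, $\Lambda$ and $\cE$. In order to apply \S\ref{sec: PD}, we first show that syntomic cohomology modulo $p^n$ is computed by a complex of operators.

\subsection{Condensed cohomology}

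On $A$ we have $\delta_i=\sum_{\alpha\in[0,p^n)^d}\alpha_it^\alpha\sigma^n\psi^nt^{-\alpha}$, so $\delta_i\in\cE$. A left $\cE$-module $N$ therefore gives a gauge $N^\star=C^\star\otimes_CN$, with $\nabla_ix=f\delta_i(x)$ for $x\in N$. The map $\sigma^*N\to N$, $c\otimes x\mapsto c\sigma(x)$, has inverse $x\mapsto\sum_{\alpha\in[0,p)^d}t^\alpha\otimes\psi(t^{-\alpha}x)$. By \eqref{eqn: rel}, it makes $N^\star$ into an $F$-gauge.

\begin{definition}
For an $F$-gauge $M$ and $?\in\{\cN,\dR,\Syn\}$, let $\uRG_?(M)$ be the complex of condensed groups associated with
\[ S\mapsto\RG_?(K,M\otimes\uA(S)^\star). \]
\end{definition}

Its value on a point is $\RG_?(K,M/p^n)$. Since $\uA$ is a ring, cup products and the trace map extend to these complexes. We call a condensed complex of the form $P\otimes_\cE\uA$, where $P$ is a bounded complex of finite free right $\cE$-modules, an operator complex.

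\begin{lemma}\label{lemma: model}
Let $M$ be lisse. Then each $\uRG_?(M)$ is an operator complex. The fibre sequence \eqref{eqn: syn}, and the filtrations of $\uRG_\cN(M)$ and $\uRG_\dR(M)$ by the degree of forms, are induced by fibre sequences of bounded complexes of finite free right $\cE$-modules.
\end{lemma}

\begin{proof}
The functors $N\mapsto\RG_?(K,M\otimes N^\star)$ on $\bD(\cE)$ preserve colimits, as do the steps of the filtrations. Each is therefore naturally the tensor product with its value at $N=\cE$, which is a complex of right $\cE$-modules. These values are finite extensions of shifts of $M^q\otimes_C\cE$ and $M^{+\infty}\otimes_C\cE$. Since $M^q$ and $M^{+\infty}$ are perfect over the local ring $C$, the result follows.
\end{proof}

By Proposition \ref{prop: top}, the group $\rH^i_\Syn(K,M/p^n)$ has a Hausdorff topology, independent of the choice of $P$, whose associated condensed group is $\rH^i(\uRG_\Syn(M))$.

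\begin{remark}
For $d=1$, base change to the condensed Cohen ring and evaluation on a point are adjoint functors between our $F$-gauges and those of \cite{Laz26}. They are inverse equivalences on lisse objects, as one checks on the underlying perfect $C^\star$-complexes. Under this equivalence, $\uRG_\Syn(M)$ is the reduction modulo $p^n$ of the condensed cohomology defined there.
\end{remark}

\begin{theorem}[Local Tate duality]\label{theo: main}
Let $M$ be a lisse $F$-gauge over $K$. For all $i\in\Z$ and $n\geq1$, cup product and the trace map induce an isomorphism
\begin{equation}\label{eqn: main}
\rH^{d+1-i}(\uRG_\Syn(M^\vee(d)))\isomto\uHom(\rH^i(\uRG_\Syn(M)),\Z/p^n)
\end{equation}
of condensed groups. They identify each of the Hausdorff groups $\rH^i_\Syn(K,M/p^n)$ and $\rH^{d+1-i}_\Syn(K,M^\vee(d)/p^n)$ with the Pontryagin dual of the other. If $d=1$, these groups are locally compact.
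\end{theorem}

\subsection{Proof of local Tate duality}\label{sec: proof}

Say that a pairing $X\otimes Y\to\Lambda$ of condensed complexes is good if it induces isomorphisms $\rH^{-i}(Y)\cong\uHom(\rH^i(X),\Lambda)$ for all $i$. Suppose we are given a pairing $X\otimes Y\to\Lambda$, fibre sequences
\[ X'\to X\to X'',\qquad Y'\to Y\to Y'', \]
and a null-homotopy of the pairing on $X'\otimes Y'$. Then there are induced pairings on $X''\otimes Y'$ and $X'\otimes Y''$, and a morphism from the second fibre sequence to the derived dual of the first.

\begin{lemma}\label{lemma: five}
Suppose that $X'\to X\to X''$ is induced by a fibre sequence of bounded complexes of finite free right $\cE$-modules. If both induced pairings are good, then so is the pairing on $X\otimes Y$.
\end{lemma}

\begin{proof}
We may represent $X'\to X\to X''$ by a termwise split exact sequence of operator complexes. By Theorem \ref{theo: operators}, the functor $\uHom(\,\cdot\,,\Lambda)$ takes its long exact cohomology sequence to that of the adjoint complexes. In particular the result is exact, and the five lemma applies.
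\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: main}]
Put $M'=M^\vee(d)[d+1]$. We apply Lemma \ref{lemma: five} to the fibre sequences
\begin{gather*}
\uRG_\dR(M)[-1]\to\uRG_\Syn(M)\to\uRG_\cN(M),\\
\uRG_\Syn(M'\otimes E)[-1]\to\uRG_\Syn(M')\to\uRG_\Syn(M'\otimes J)
\end{gather*}
given by \eqref{eqn: syn} and \eqref{eqn: matlis}. The sequence \eqref{eqn: syn} is natural in the $F$-gauge, so it is compatible with cup product by syntomic classes. Hence the product of the two left hand terms factors through a shift of $\uRG_\dR(E)=0$. This supplies the null-homotopy, and shows that the induced pairings are the Nygaard and de Rham cup products followed by the maps \eqref{eqn: traces}.

Since $E^{+\infty}=0$, we have $\uRG_\Syn(M'\otimes E)=\uRG_\cN(M'\otimes E)$. The Nygaard cohomology of $M'\otimes J$ is the sum of the de Rham cohomologies of $M'$ of levels $0$ and $-1$, and the second map in \eqref{eqn: syn} is $(1,-\phi^\flat)$. Here $\phi^\flat$ is an equivalence by Lemmas \ref{lemma: nilp} and \ref{lemma: cartier}. Indeed, nilpotence persists after tensoring with $\uA(S)^\star$, since $\nabla_i$ acts on $\uA(S)^{\star,-\infty}$ as $p\delta_i$. Thus $f^\infty$ induces an equivalence $\uRG_\Syn(M'\otimes J)\simeq\uRG_\dR(M')$. It remains to prove that the pairings
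\begin{align*}
\uRG_\cN(M)\otimes\uRG_\cN(M^\vee\otimes E(d))[d]&\to\Lambda,\\
\uRG_\dR(M)\otimes\uRG_\dR(M^\vee)[d]&\to\Lambda
\end{align*}
are good.

Filter all four complexes by the degree of forms. The product of forms of total degree greater than $d$ is zero. By Lemmas \ref{lemma: model} and \ref{lemma: five}, it is enough to treat the pairings between the graded pieces of degrees $q$ and $d-q$. Put $N=M^q$ in the first case and $N=M^{+\infty}$ in the second. By \eqref{eqn: E} and the description of \eqref{eqn: traces}, these pairings are
\[ (\Omega^q\otimes N\otimes_C\uA)\otimes(\Omega^{d-q}\otimes\RHom_C(N,C)\otimes_C\uA)\longrightarrow\uA\xrightarrow{\pm\tau}\Lambda, \]
given by exterior product and evaluation. Represent $N$ by a bounded complex of finite free $C$-modules. Then this is the pairing of an operator complex with its adjoint, which is good by Theorem \ref{theo: operators}. This proves \eqref{eqn: main}.

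Now write $\rH^i(\uRG_\Syn(M))=\underline H$ as in Theorem \ref{theo: operators}. We have shown that the left hand side of \eqref{eqn: main} is isomorphic to $\underline H'$. By Proposition \ref{prop: top}(3), this isomorphism is a homeomorphism on underlying groups. The remaining claims follow from Proposition \ref{prop: top}(1).
\end{proof}

\subsection{Integral coefficients}

One might hope for a duality between $\rH^i_\Syn(K,M)$ and the cohomology of $M^\vee(d)$ with $\Q_p/\Z_p$-coefficients. This already fails for an extension of $\Z_p$ by $\Z_p(1)$.

\begin{example}\label{exa: integral}
Take $d=2$ and $\F=\F_p$. Since $1-p^j\sigma$ is bijective on $C$ for $j\geq1$, the sequence \eqref{eqn: syn} gives
\[ \rH^1_\Syn(K,C^\star)=\frac{C}{(1-\sigma)C},\qquad \rH^2_\Syn(K,C^\star(1))=\frac{C^2}{(1-\sigma)C^2+(\delta_1,\delta_2)C}. \]
Let $M$ be the extension of $C^\star$ by $C^\star(1)$ with class $\dlog t_1$. The boundary map between these groups is $c\mapsto\pm(c,0)$. Its cokernel $G=C/((1-\sigma)C+\delta_2C)$ is a subgroup of $\rH^2_\Syn(K,M)$.

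Put $u_r=t_1^{-1}t_2^{-p^r}$ and $\eta=\sum_{r\geq0}p^ru_r\in C$. Since $p^ru_r=-\delta_2u_r$, the class of $\eta$ lies in $p^nG$ for every $n$. Suppose that $\eta=(1-\sigma)y+\delta_2x$. Let $\lambda_r\colon C\to\Z_p$ be the sum of the coefficients of the monomials $u_r^{p^j}$ for $j\geq0$. This converges, and $\lambda_r\sigma=\lambda_r$. Applying $\lambda_r$ gives
\[ p^r=-\sum_{j\geq0}p^{r+j}x_{r,j}, \]
where $x_{r,j}$ is the coefficient of $u_r^{p^j}$ in $x$. So $x_{r,0}$ is a unit for all $r$. This is impossible, as $x$ is a Laurent series in $t_2$ modulo $p$. Thus $\eta$ is a non-zero class in $\rH^2_\Syn(K,M)$ which vanishes in every $\rH^2_\Syn(K,M/p^n)$.
\end{example}

\section{Duality without finiteness conditions}\label{sec: all}

In this section $d=1$, and we write $k=K$. We work in the category of all condensed $F$-gauges of level $0$ from \cite{Laz26}, formed using our lift $\sigma$. This amounts to reading \S\ref{sec: gauge} with $C$ replaced by the condensed ring $\varprojlim_n\uA$, which we also denote by $C$. All Hom complexes are condensed, and $M^\vee$ is the internal Hom from $M$ to $C^\star$. An $F$-gauge is quasi-nilpotent if $v\partial$ is locally nilpotent on $\rH^*(M/p)$.

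\begin{theorem}\label{theo: all}
Let $M$ be a condensed $F$-gauge over $k$. The duality map
\[ \RG_\Syn(k,M^\vee(1)[2])\to\RG_\Syn(k,M)^* \]
is an equivalence if and only if $(\phi^\flat)^*\colon\RG_\dR(k,M)^*\to\RG_{\dR,(-1)}(k,M)^*$ is an equivalence. This is the case for every quasi-nilpotent $M$. It fails for some $M$ whose graded pieces are finite dimensional $k$-vector spaces.
\end{theorem}

\begin{proof}
By \cite[Proposition 7.7]{Laz26}, the pairing $\tau(xy)$ induces an equivalence $C\simeq C^*$. By adjunction, $\tau$ therefore induces an equivalence
\begin{equation}\label{eqn: adj}
\RHom_C(N,C)\simeq\RHom_C(N,\RHom_{\Z_p}(C,\Z_p))\simeq N^*
\end{equation}
for every complex $N$ of condensed $C$-modules.

Write $\RHom_F$ for maps of $F$-gauges. Then $\RG_\Syn(k,M^\vee(1))=\RHom_F(M,C^\star(1))$, and the duality pairing is composition followed by $\Tr$. We pair \eqref{eqn: syn} with the fibre sequence
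\[ \RHom_F(M,E(1))[-1]\to\RHom_F(M,C^\star(1))\to\RHom_F(M,J(1)). \]
As in \S\ref{sec: proof}, the vanishing of $\RG_\dR(k,E)$ places the duality map in the middle of a morphism of fibre sequences. The outer maps are
\begin{align*}
a&\colon\RHom_F(M,E(1))[1]\to\RG_\cN(k,M)^*,\\
b&\colon\RHom_F(M,J(1))[2]\to\RG_\dR(k,M)^*[1],
\end{align*}
given by composition and the traces \eqref{eqn: traces}.

Since $E^{+\infty}=0$, the complex $\RHom_F(M,E(1))$ is the Nygaard cohomology of the gauge $\RHom_{C^\star}(M,E)(1)$. By \eqref{eqn: E}, this is
\[ \left[\RHom_C(M^1,C)\to\RHom_C(M^0,C)\right]. \]
On the two terms, $a$ is up to sign the map \eqref{eqn: adj}. So $a$ is always an equivalence.

By adjunction, the complex of maps of gauges from $M$ to $J(1)$ is
\[ \RHom_{\cD^{(0)}}(M^{+\infty},C)\oplus\RHom_{\cD^{(-1)}}(M^{-\infty},C). \]
Maps of $F$-gauges form the fibre of a map from this complex to its first summand, which is the identity on that summand. Hence $\RHom_F(M,J(1))\simeq\RHom_{\cD^{(-1)}}(M^{-\infty},C)$. As $\phi^\flat$ is natural and $\tau\sigma=\tau$, the composite $(\phi^\flat)^*\circ b$ comes from the pairing between the Koszul complexes of $\RHom_C(M^{-\infty},C)$ and $M^{-\infty}$ given by evaluation and $\pm\tau$. It is an equivalence, again by \eqref{eqn: adj}. Thus $b$, and with it the duality map, is an equivalence exactly when $(\phi^\flat)^*$ is.

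If $M$ is quasi-nilpotent, then $\phi^\flat$ is an equivalence by the proof of Lemma \ref{lemma: cartier}. For the last claim, let $N$ be the $\cD^{(-1)}$-module $k$ with $\nabla=-1$, and put
\[ M=(\sigma^*N)[f^{\pm1}]\oplus N[v^{\pm1}]. \]
Then $M^{-\infty}=N$ and $M^{+\infty}=\sigma^*N$, and we take $\phi$ to be the identity. The operator $\nabla$ vanishes on $t\otimes N\subset\sigma^*N$. So the cone of $\phi^\flat$ has $k$ as a direct summand, and its dual is non-zero.
\end{proof}

\section{Comparison with the syntomification}\label{sec: comp}

We return to arbitrary $d$ and to abstract $F$-gauges. We use the following description of quasi-coherent complexes on $K^\Syn$, for which see \cite[\S\S5.5, 6.1]{Bha22} and \cite[\S2]{GL23}. For a quasiregular semiperfect $\F_p$-algebra $R$, let $\cN^j\subset\Acrys(R)$ consist of those $x$ for which $p^j$ divides $\varphi(x)$, and form the Rees ring $\cR(R)=\bigoplus_{j\in\Z}\cN^{-j}f^j$. There are two homomorphisms $\cR(R)\to\Acrys(R)$, namely
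\[ \mathrm{can}(xf^j)=x,\qquad \varphi(xf^j)=p^j\varphi(x). \]
The category $\bD(R^\Syn)$ is the equaliser of the resulting functors from graded complexes over $\cR(R)$ to complexes over $\Acrys(R)$, and $\cO\{1\}$ is the shift $\cR(R)(1)$. By quasisyntomic descent, $\bD(K^\Syn)=\Tot\bD((R^\bullet)^\Syn)$, where $R^q$ is the $(q+1)$-fold tensor power of $K_{\mathrm{perf}}$ over $K$.

\begin{theorem}\label{theo: comp}
There is a symmetric monoidal equivalence between $\bD(K^\Syn)$ and the category of $F$-gauges $M$ such that each $\partial_i$ is locally nilpotent on $\rH^*(M/p)$. It takes $\cO\{1\}$ to $C^\star(1)$, and it identifies perfect complexes with lisse $F$-gauges.
\end{theorem}

\subsection{A divided power groupoid}

Let $Q^q$ be the $p$-completed divided power envelope of the multiplication map $C^{\otimes(q+1)}\to C$, with divided power ideal $I$. Write $t_i^{(j)}$ for the copy of $t_i$ in the $j$th factor, where $0\leq j\leq q$. Since the $t_i$ form a $p$-basis, $Q^q$ is the completed divided power polynomial ring over $C$ on the elements $t_i^{(j)}-t_i^{(0)}$ with $j\geq1$ \cite[\S1.3]{BM90}. The Rees ring of its filtration by the closures of the ideals $\sum_{a+b=m}p^aI^{[b]}$ is
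\[ Q^{\star,q}=C^\star\langle\xi_{ij}\rangle^\wedge,\qquad \xi_{ij}=(t_i^{(j)}-t_i^{(0)})f^{-1},\quad v=pf^{-1}. \]
Modulo $p^n$, the cosimplicial rings $Q^\bullet$ and $Q^{\star,\bullet}$ are the nerves of flat affine groupoids.

\begin{lemma}\label{lemma: groupoid}
The maps $\mathrm{can}$ and $\varphi$ restrict to maps $Q^{\star,\bullet}\to Q^\bullet$, and $\bD(K^\Syn)$ is the equaliser of the induced functors
\[ \Tot\bD_{\mathrm{gr}}(Q^{\star,\bullet})\rightrightarrows\Tot\bD(Q^\bullet). \]
\end{lemma}

\begin{proof}
Put $\widetilde C=W(K_{\mathrm{perf}})=C[t_1^{1/p^\infty},\ldots,t_d^{1/p^\infty}]^\wedge$. Divided power envelopes commute with flat base change, so
\[ \Acrys(R^q)=Q^q\,\widehat\otimes_{C^{\otimes(q+1)}}\widetilde C^{\otimes(q+1)}. \]
Let $x$ be the tuple of elements $t_i^{(j)}/t_i^{(0)}$. This ring has a topological basis over $\widetilde C$ consisting of the $x^\mu(x-1)^{[\gamma]}$, where the entries of $\mu$ lie in $\Z[1/p]\cap[0,1)$ and those of $\gamma$ lie in $\N$. The elements $z=(x^p-1)/p$ lie in $I$, and
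\[ \varphi\big(x^\mu(x-1)^{[\gamma]}\big)=p^{|\gamma|}x^{p\mu}z^{[\gamma]}. \]

The elements $x^{p\mu}z^{[\gamma]}$ form another topological basis. To see this, it suffices to show in one variable that the $x^ez^{[\gamma]}$ with $0\leq e<p$ form a basis of $\Z_{(p)}\langle x-1\rangle$. This holds because the term of highest degree in $x^ez^{[\gamma]}$ is $(x-1)^{[e+p\gamma]}$ times the $p$-adic unit $(e+p\gamma)!/(p^\gamma\gamma!)$.

It follows that an element lies in $\cN^m$ if and only if its coefficient of $x^\mu(x-1)^{[\gamma]}$ is divisible by $p^{m-|\gamma|}$ for all $\mu$ and $\gamma$. In other words,
\[ \cR(R^q)=Q^{\star,q}\,\widehat\otimes_{C^{\otimes(q+1)}}\widetilde C^{\otimes(q+1)}. \]
Thus, modulo $p^n$, the groupoids $\cR(R^\bullet)$ and $\Acrys(R^\bullet)$ are the restrictions of $Q^{\star,\bullet}$ and $Q^\bullet$ along the faithfully flat map $C\to\widetilde C$. By flat descent, restriction does not change the totalisations. Finally, $\mathrm{can}(\xi_{ij})$ and $\varphi(\xi_{ij})$ lie in $I$, so both maps take $Q^{\star,q}$ into $Q^q$.
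\end{proof}

\subsection{From groupoids to differential operators}

Fix $n$, and write $\xi_i=\xi_{i1}$. The usual correspondence between stratifications and connections \cite[\S4]{BO78} identifies graded comodules over $Q^{\star,1}/p^n$ with graded $\cD^\star/p^n$-modules on which the $\partial_i$ are locally nilpotent. The coaction is $x\mapsto\sum_\gamma\partial^\gamma(x)\xi^{[\gamma]}$. Let $\cV_n$ be the exact symmetric monoidal category of such modules which are finite projective over $C^\star/p^n$.

Consider the two categories
\[ \mathcal C_1=\Tot\bD_{\mathrm{gr}}(Q^{\star,\bullet}/p^n),\qquad \mathcal C_2\subset\bD_{\mathrm{gr}}(\cD^\star/p^n), \]
where $\mathcal C_2$ consists of the complexes on whose cohomology the $\partial_i$ are locally nilpotent. Both contain $\cV_n$ as a full subcategory. The inclusions extend to colimit preserving functors $\mathrm{Ind}\,\bD^b(\cV_n)\to\mathcal C_s$, compatible with tensor products.

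\begin{lemma}\label{lemma: ind}
Both functors are equivalences. The same holds in the ungraded setting, for $Q^\bullet/p^n$ and $\cD^{(0)}/p^n$.
\end{lemma}

\begin{proof}
In either category, write $\Gamma$ for the complex of maps from the unit. Let $\cP=(C^\star/p^n)\langle\xi_1,\ldots,\xi_d\rangle$ be the regular comodule, on which $\partial_i\xi^{[\gamma]}=-\xi^{[\gamma-e_i]}$. It is the union of the objects $\cP_m\in\cV_n$ spanned by the $\xi^{[\gamma]}$ with $|\gamma|\leq m$. The object $\cP_0$ is the unit, and $\cP_m/\cP_0\in\cV_n$. We claim that in both categories:
\begin{enumerate}
\item $\Gamma(M\otimes\cP)\simeq M^0$, naturally in $M$;
\item $\Gamma$ preserves colimits.
\end{enumerate}
In $\mathcal C_1$, claim (1) is the projection formula for the affine cover defining the groupoid. Claim (2) follows, because the Koszul complex of the operators $\partial/\partial\xi_i$ on $\cP$ is a finite resolution of the unit by sums of twists of $\cP$.

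In $\mathcal C_2$, the functor $\Gamma$ is computed by a Koszul complex, which gives (2). The map in (1) is induced by $\xi\mapsto0$. Both sides have bounded cohomological amplitude, so we may suppose that $M$ is a module. Then $\sum_\gamma\partial^\gamma\otimes\xi^{[\gamma]}$ is an automorphism of $M\otimes_\Z\Z\langle\xi\rangle$, which conjugates $-\partial/\partial\xi_i$ into the action of $\partial_i$. So (1) is the divided power Poincar\'e lemma.

Let $N\in\cV_n$ and $j>0$. By (1) and (2), each class in $\rH^j\Gamma(N)$ is killed by one of the admissible monomorphisms $N\to N\otimes\cP_m$. So $\rH^*\Gamma$ is an effaceable $\delta$-functor on $\cV_n$, and it agrees with the Yoneda Ext groups from the unit. The objects of $\cV_n$ are dualisable, hence compact by (2), and full faithfulness follows. If $M$ is right orthogonal to all shifts of objects of $\cV_n$, then $\Gamma(M\otimes\cP_m(j))=0$ for all $m$ and $j$. By (1) and (2) this forces $M=0$, which gives essential surjectivity. The ungraded case is the same argument with $f=1$.
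\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: comp}]
By Lemma \ref{lemma: ind}, a colimit preserving symmetric monoidal functor on $\mathcal C_1\simeq\mathcal C_2$ is determined by its restriction to the ordinary category $\cV_n$. On $\cV_n$, the equivalence commutes with reduction modulo $p^{n-1}$, and base change along $\mathrm{can}$ is $M\mapsto M^{+\infty}$.

The map $\varphi$ is $\sigma$ on $C$, and sends $f$ to $p$ and $v$ to $1$. Base change along it therefore has underlying module $\sigma^*M^{-\infty}$. The connection is read off modulo $I^{[2]}$, where
\[ \varphi(\xi_i)=\frac{(t_i^{(1)})^p-(t_i^{(0)})^p}{p}\equiv (t_i^{(0)})^{p-1}(t_i^{(1)}-t_i^{(0)}). \]
Thus $\partial_i(1\otimes x)=t_i^{p-1}\otimes\partial_ix$, which is \eqref{eqn: pullback}. Taking the limit over $n$ and applying Lemma \ref{lemma: groupoid}, we obtain the equivalence. It respects shifts of the grading, so it takes $\cO\{1\}$ to $C^\star(1)$.

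Perfectness can be tested after a flat cover, and a $p$-complete graded complex over $C^\star$ is perfect if and only if its reduction modulo $p$ is. So the perfect complexes correspond to the lisse $F$-gauges which satisfy the nilpotence condition. By Lemma \ref{lemma: nilp}, all lisse $F$-gauges do.
\end{proof}

\subsection{Duality for prismatic \texorpdfstring{$F$}{F}-gauges}

\begin{corollary}\label{cor: stack}
Let $M$ be a perfect complex on $K^\Syn$. Then cup product makes
\[ \rH^i(K^\Syn,M/p^n)\qquad\text{and}\qquad\rH^{d+1-i}(K^\Syn,M^\vee\{d\}/p^n) \]
into Pontryagin dual Hausdorff groups. Their topologies do not depend on the parameters $t_1,\ldots,t_d$.
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{theo: main} and \ref{theo: comp}. Taking $M=\cO$ and $i=0$, we see that $\Tr$ is an isomorphism $\rH^{d+1}(K^\Syn,\cO\{d\}/p^n)\cong\Z/p^n$. So the pairing of abstract groups is independent of the parameters, up to a unit. By Proposition \ref{prop: top}(3), this pairing determines the topologies.
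\end{proof}

Our final statement, unlike the rest of the article, relies on the preprint \cite{Kip26}. Theorem A there constructs a six-functor formalism whose dualisable objects are the perfect $F$-gauges, in which proper maps are weakly cohomologically proper, and smooth maps are cohomologically smooth with the expected dualising object. Let $g\colon X\to\mathrm{Spec}\,K$ be smooth and proper of pure dimension $e$, and let $M$ be a perfect complex on $X^\Syn$. It follows formally that $g_*M$ is perfect, with dual $g_*(M^\vee\{e\})[2e]$. Applying Corollary \ref{cor: stack} to $g_*M$, we obtain:

\begin{corollary}\label{cor: variety}
For $X$ and $M$ as above, and all $i$ and $n$, the groups
\[ \rH^i(X^\Syn,M/p^n)\qquad\text{and}\qquad\rH^{d+2e+1-i}(X^\Syn,M^\vee\{d+e\}/p^n) \]
are Hausdorff and Pontryagin dual. They are locally compact if $d=1$.
\end{corollary}

\begin{thebibliography}{GGM14}

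\bibitem[Bha22]{Bha22} B. Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton, 2022.

\bibitem[BLH24]{BLH24} J. Bergfalk and C. Lambie-Hanson, \emph{Infinitary combinatorics in condensed math and strong homology}, arXiv:2412.19605.

\bibitem[BM90]{BM90} P. Berthelot and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline III}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 173--247.

\bibitem[BO78]{BO78} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[CS23]{CS23} D. Clausen and P. Scholze, \emph{Analytic stacks}, lecture course, 2023--24.

\bibitem[Dod22]{Dod22} C. Dodd, \emph{Differential operators, gauges, and mixed Hodge modules}, arXiv:2210.12611.

\bibitem[Dri20]{Dri20} V. Drinfeld, \emph{Prismatization}, arXiv:2005.04746.

\bibitem[Gal25]{Gal25} A. Galet, \emph{Arithmetic duality for finite Galois modules over two-dimensional local fields of mixed characteristic}, arXiv:2512.00886.

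\bibitem[GGM14]{GGM14} O. Gabber, P. Gille and L. Moret-Bailly, \emph{Fibr\'es principaux sur les corps valu\'es hens\'eliens}, Algebr. Geom. \textbf{1} (2014), 573--612.

\bibitem[GL23]{GL23} H. Guo and S. Li, \emph{Frobenius height of prismatic cohomology with coefficients}, arXiv:2309.06663.

\bibitem[Her01]{Her01} L. Herr, \emph{Une approche nouvelle de la dualit\'e locale de Tate}, Math. Ann. \textbf{320} (2001), 307--337.

\bibitem[Kat86]{Kat86} K. Kato, \emph{Duality theories for the $p$-primary \'etale cohomology I}, Algebraic and topological theories, Kinokuniya, 1986, 127--148.

\bibitem[Kat00]{Kat00} K. Kato, \emph{Existence theorem for higher local fields}, Invitation to higher local fields, Geom. Topol. Monogr. \textbf{3} (2000), 165--195.

\bibitem[Kip26]{Kip26} N. Kipp, \emph{A six-functor formalism for syntomic cohomology}, arXiv:2608.15744.

\bibitem[Laz26]{Laz26} C. Lazda, \emph{Local Tate duality for syntomic cohomology in positive characteristic}, arXiv:2610.21622.

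\bibitem[Par84]{Par84} A. N. Parshin, \emph{Local class field theory}, Trudy Mat. Inst. Steklov. \textbf{165} (1984), 143--170.

\bibitem[Sha64]{Sha64} S. S. Shatz, \emph{Cohomology of artinian group schemes over local fields}, Ann. of Math. \textbf{79} (1964), 411--449.

\bibitem[Suz22]{Suz22} T. Suzuki, \emph{Class field theory, Hasse principles and Picard--Brauer duality for two-dimensional local rings}, preprint, 2022.

\end{thebibliography}

\end{document}
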